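\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dist}{dist}

\title{On $*$-wildness and nuclearity of algebras related to a
star-shaped graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the universal $C^*$-algebra generated by self-adjoint
elements with prescribed finite spectra and a scalar sum. For every
star-shaped graph we prove that this algebra is $*$-wild, in the sense
that it has a quotient $C\otimes C^*(F_2)$ with $C\ne0$ unital, exactly
when its parameters lie in the interior of the set of parameters for
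which representations exist. At an interior point it maps onto every
finitely generated $C^*$-algebra which contains $\mathcal O_2$ unitally.
At a boundary point all its representations are amenable, and for the
special characters it is nuclear. This determines for which $\lambda$ the
algebra of $n$ projections with sum $\lambda$ is nuclear or exact.
\end{abstract}
\maketitle

\section*{Introduction}
Let $A_1$, \dots, $A_n$ be self-adjoint operators in a Hilbert space such
that
\[
A_1+\dots+A_n=\lambda I,\qquad
\sigma(A_l)\subset\{0=\alpha_0^{(l)}<\alpha_1^{(l)}<\dots<\alpha_{k_l}^{(l)}\}.
\]
The numbers $k_l$ determine a star-shaped graph $\Gamma$ with $n$ branches
attached to a root, and the numbers $\alpha_j^{(l)}$ form a character
$\chi$ on it. Such families are the $*$-representations of an algebra
$\mathcal A_{\Gamma,\chi,\lambda}$, see \cite{ost05a}. We use the same
symbol for its enveloping $C^*$-algebra, and denote by $\Sigma_\Gamma$ the
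set of pairs $(\chi,\lambda)$ for which it is non-zero. Taking
ultraproducts shows that $\Sigma_\Gamma$ is closed in the space of all
pairs. The basic question about these algebras is how the complexity of
their representations depends on $\Gamma$, $\chi$ and $\lambda$.

For a Dynkin graph the algebra is finite-dimensional. For an extended
Dynkin graph Ostrovskyi \cite{ost05a} proved that its irreducible
representations are finite-dimensional. For each of the remaining graphs
he introduced two special characters, and showed that some character
admits infinite-dimensional irreducible representations \cite{ost05b}.
Wildness has been established for particular parameters. For instance,
Rabanovich \cite{rab15} proved it for certain characters on several
graphs, and for sums of $n\ge5$ projections with rational
$\lambda\in[2,3]$.

The best studied case is the algebra $\mathcal P_{n,\lambda}$ of $n\ge5$
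projections with sum $\lambda$. Put
$\lambda_\pm=(n\pm\sqrt{n^2-4n})/2$. This algebra is non-zero for
$\lambda\in[\lambda_-,\lambda_+]$, and finite-dimensional or zero for other
$\lambda$ \cite{krs02}. Shulman \cite{shu07} proved that it is not of
type~I at $\lambda_\pm$. She also proved that it is not exact, or not
nuclear, on certain subsets of the interval when $n>6$.

Kruglyak and Samoilenko \cite{ks00} defined $*$-wildness by means of
homomorphisms to $M_N\otimes C^*(F_2)$, where $F_2$ is the free group. If
$\lambda$ is not a rational combination of the $\alpha_j^{(l)}$, there are
no finite-dimensional representations, so matrix coefficients cannot be
used. We therefore call an algebra \emph{$*$-wild} if it has a quotient
$C\otimes C^*(F_2)$ (minimal tensor product) for some unital $C^*$-algebra
$C\ne0$. An irreducible representation of $C$ then gives a full and
faithful functor from unitary representations of $F_2$ to representations
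of the algebra. A non-zero representation $\pi$ in $H$ is \emph{amenable}
if there is a state $\varphi$ on $B(H)$ with
$\varphi(\pi(a)T)=\varphi(T\pi(a))$ for all $a$ and $T$.

In Section~4 we prove the main result: for any $\Gamma$,
\emph{the algebra $\mathcal A_{\Gamma,\chi,\lambda}$ is $*$-wild if and
only if $(\chi,\lambda)$ is an interior point of $\Sigma_\Gamma$}, and
this happens if and only if it has a non-amenable representation. Thus,
outside a closed nowhere dense set of parameters, the algebra is either
zero or $*$-wild. In Section~5 we prove that the special characters give
nuclear algebras. It follows that $\mathcal P_{n,\lambda}$ is nuclear at
$\lambda_\pm$, and is $*$-wild, non-exact and non-simple everywhere between
these points. We do not know whether the algebra is nuclear at every
boundary point of $\Sigma_\Gamma$.

The difficulty is to construct exact representations for irrational
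parameters. In Section~1 we write the relations as King's moment map
equation \cite{kin94} (for the $C^*$-algebras of this equation see also
\cite{hkkp26}), and show how to correct approximate solutions. For this we
combine a heat flow in the style of \cite{don85} with an operator analogue
of the flows of \cite{bw92}. In Section~2 we attach to each interior point
a family of expanding modules. Such modules were introduced by Reineke
\cite{rei24}, who constructed them for suitably chosen weights. In
Section~3 we build a non-amenable representation from them. One step there,
maximizing a product of polynomials in order to stay away from their
zeros, is borrowed from the proofs of polynomial plank theorems, see
\cite{gkp21}. Section~5 uses the reflection functors of \cite{kr05}, and
is modelled on the boundary of a free orthogonal quantum group
\cite{vv07}.

\section{The moment map equation}
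Let $Q$ be a finite quiver without oriented cycles. An arrow $a$ goes from
$a^-$ to $a^+$. A \emph{module} is a representation $X=(X_i,x_a)$ of $Q$
in complex vector spaces of any dimension. A \emph{weight} is a real
linear functional $\theta(\alpha)=\sum\theta_i\alpha_i$ on dimension
vectors. We put $\|\theta\|=\max|\theta_i|$ and $|\alpha|=\sum|\alpha_i|$,
and write $\theta(X)$, $|X|$ for finite-dimensional $X$. The map
\[
d_{X,Y}\colon\bigoplus_i\Hom(X_i,Y_i)\to\bigoplus_a\Hom(X_{a^-},Y_{a^+}),
\qquad f\mapsto(y_af-fx_a),
\]
has kernel $\Hom(X,Y)$ and cokernel $\Ext(X,Y)$. For modules given by
bounded operators in Hilbert spaces we let it act on Hilbert--Schmidt
operators, and put $\bar df=(y_a^*f-fx_a^*)$.

Let $B$ be a unital $C^*$-algebra with projections $e_i$, indexed by the
vertices, whose sum is $1$. An element is \emph{graded} if it commutes
with them. We identify $\theta$ with $\sum\theta_ie_i$. A \emph{tuple} is a
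family $x_a\in e_{a^+}Be_{a^-}$, with $\|x\|^2=\sum\|x_a\|^2$. In products
involving two tuples, such as $x^*v$, summation over the arrows is
understood. Put
\begin{gather*}
\mu(x)=[x^*,x],\qquad d_xf=[x,f],\qquad d_x^*v=[x^*,v],\qquad
L_xv=d_x^*v+(d_x^*v)^*,\\
\Delta_xf=\tfrac12\bigl([x^*,[x,f]]+[x,[x^*,f]]\bigr).
\end{gather*}
Then $\mu(x+v)=\mu(x)+L_xv+\mu(v)$, and $L_xd_xh=2\Delta_xh$ for $h=h^*$.
The maps $e^{-T\Delta_x}$, $T\ge0$, are unital and completely positive. We
call $x$ a \emph{solution} of weight $\theta$ if $\mu(x)=\theta$. In this
case $\Delta_x=d_x^*d_x$ on graded elements. Expanding the squares gives,
for a graded Hilbert--Schmidt operator $f\colon X\to Y$,
\begin{equation}\label{bochner}
\|df\|_2^2-\|\bar df\|_2^2=\Tr f^*\mu(y)f-\Tr f\mu(x)f^*.
\end{equation}

Orient $\Gamma$ towards the root $0$, and number the vertices of each
branch starting from the root. Put $\theta_0=-\lambda$ and
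$\theta_j=\alpha_j-\alpha_{j-1}$. This identifies the pairs
$(\chi,\lambda)$ with an open set of weights. In a solution the arrows
$x_j\colon X_j\to X_{j-1}$ of a branch satisfy
$x_j^*x_j=\theta_j+x_{j+1}x_{j+1}^*$. Hence $A=x_1x_1^*$ has the required
spectrum, and the equation at the root says $\sum A_l=\lambda$. Conversely,
given $A$, take for $X_j$ its spectral subspace for $[\alpha_j,\infty)$,
and put $x_j=(A-\alpha_{j-1})^{1/2}$. The polar decompositions of the
$x_j$ identify the $e_j$ with spectral projections of $A$, so that
\begin{equation}\label{corner}
e_0\,C^*(e_i,x_a)\,e_0=C^*(e_0,A_1,\dots,A_n).
\end{equation}

\begin{definition}
A \emph{flow} for a tuple $x$ is a tuple $\rho$ with
$\|d_x^*\rho-1\|<1/2$. A module is \emph{$\theta$-semistable} if
$\theta\le0$ on its finite-dimensional submodules and $\theta\ge0$ on its
finite-dimensional quotients. It is \emph{$\theta$-strict} if these
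inequalities are strict for all non-zero submodules and quotients of
finite dimension.
\end{definition}

Quotient maps are not required to be continuous here.

\begin{lemma}\label{basic}
Let $X$ be a solution of weight $\theta$ in a Hilbert space.

\textup{(i)} $X$ is $\theta$-semistable. If it has a flow, it is
$\theta$-strict.

\textup{(ii)} If $X$ has a flow of norm at most $R$, then there is
$c=c(R)>0$ such that $d_{Y,X}$ and $d_{X,Y}$ are bounded below by $c$
whenever $\|\mu(y)-\theta\|\le c$.

\textup{(iii)} If $\mu(y)\ge\theta+c$ for some $c>0$, then there is no
non-zero bounded homomorphism $X\to Y$.
\end{lemma}

\begin{proof}
(i) For a graded projection $p$ of finite rank,
$\Tr p\theta=\|(1-p)xp\|_2^2-\|px(1-p)\|_2^2$. This gives the inequalities
for submodules and continuous quotients. In the case of equality $p$
commutes with $x$, so $\Tr p\,d_x^*\rho=0$, which for a flow forces $p=0$.

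Suppose that some quotient violates the required inequality, and take a
minimal such quotient $N$. Then all non-zero submodules of $N$ violate it
too. Homomorphisms $X\to N$ are the linear functionals vanishing on the
range of a bounded operator
$\bigoplus_aX_{a^-}\otimes N_{a^+}^*\to\bigoplus_iX_i\otimes N_i^*$. This
operator is not onto, so its ultrapower does not have dense range. Thus an
ultrapower of $X$ has a non-zero continuous homomorphism to $N$. Its image
contradicts the first paragraph.

(ii) For $f\colon Y\to X$ we have
$[x_a^*,ff^*]=(\bar df)_af^*-f(df)_a^*$. Therefore
\[
\tfrac12\|f\|_2^2\le|\Tr ff^*d_x^*\rho|\le
R\|f\|_2(\|df\|_2+\|\bar df\|_2),
\]
while $\|\bar df\|_2^2\le\|df\|_2^2+c\|f\|_2^2$ by \eqref{bochner}. For
$f\colon X\to Y$ use $f^*f$.

(iii) A bounded homomorphism $f$ satisfies
\[
\Delta_x(f^*f)=-(\bar df)^*\bar df-f^*(\mu(y)-\theta)f\le-cf^*f.
\]
A state at which $f^*f$ attains its norm is non-negative on the left-hand
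side. Hence $f=0$.
\end{proof}

\begin{lemma}\label{correct}
Let $x$ and $\rho$ be tuples in $B$, with $\|\rho\|\le R$.

\textup{(i)} If $\rho$ is a flow for $x$, then $L_x$ maps the tuples onto
the graded self-adjoint elements of $B$.

\textup{(ii)} If $\|d_x^*\rho-1\|\le1/4$ and
$\|\mu(x)-\theta\|\le10^{-3}R^{-2}$, then $B$ contains a solution of weight
$\theta$ with a flow.
\end{lemma}

\begin{proof}
Put $\kappa=1/(8R^2)$. Let $\rho$ be a flow of norm at most $2R$, and
define on graded self-adjoint elements
\[
\mathcal Tm=L_x(d_xm+\kappa\rho m)
=2\Delta_xm+2\kappa\operatorname{Re}\bigl((d_x^*\rho)m+\rho[x^*,m]\bigr).
\]
Let $M=\|m\|$. After changing the sign of $m$ if necessary, there is a unit
vector $\xi$ in some representation with $m\xi=M\xi$. Then
\[
u=\langle(\Delta_xm)\xi,\xi\rangle=\sum_a\bigl(\|(M-m)^{1/2}x_a\xi\|^2+
\|(M-m)^{1/2}x_a^*\xi\|^2\bigr)
\]
and $[x_a^*,m]\xi=(M-m)x_a^*\xi$. Hence
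\begin{equation}\label{maxpr}
\langle(\mathcal Tm)\xi,\xi\rangle\ge2u+\kappa M-4\kappa R\sqrt{2Mu}
\ge\kappa M/2.
\end{equation}
So $\mathcal T+r$ is bounded below by $r+\kappa/2$ for all $r\ge0$. It is
invertible for large $r$, hence for $r=0$. This proves (i).

For (ii), put $m=\mu(x)-\theta$ and solve the differential equations
\[
\dot x=-[x,m]-\kappa\rho m,\qquad\dot\rho=[\rho,m].
\]
Then $\dot m=-\mathcal Tm$, and $J=(d_x^*\rho)^*$ satisfies
$\dot J=-[J,m]-\kappa[\rho^*,\rho m]$. As long as $\|\rho\|<2R$ and
$\|J-1\|<1/2$, inequality \eqref{maxpr} gives
$\|m(t)\|\le e^{-\kappa t/2}\|m(0)\|$, so $\int\|m\|\,dt\le0.016$. Also
$\|\dot\rho\|\le2\|m\|\|\rho\|$ and $\|\dot J\|\le2\|m\|$. Hence both
bounds persist with room to spare, and $x$, $\rho$ converge as
$t\to\infty$. Their limits are a solution and a flow for it.
\end{proof}

\section{Expanding modules}
Let $\langle\alpha,\beta\rangle=\sum\alpha_i\beta_i-\sum\alpha_{a^-}\beta_{a^+}$
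be the Euler form, $(\cdot,\cdot)$ its symmetrization, and
$q(\alpha)=\langle\alpha,\alpha\rangle$. The Euler form equals
$\dim\Hom-\dim\Ext$. Write $\ext(\alpha,\beta)$ for the generic, that is
minimal, dimension of $\Ext$. A \emph{brick} is a finite-dimensional module
with only scalar endomorphisms. It is \emph{exceptional} if it has no
self-extensions, and is then determined by its dimension vector. We use
the following known facts.

--- A general module of dimension $\alpha$ is a direct sum of bricks, with
no extensions between different summands \cite{kac82}. Each summand is
exceptional or has $q\le0$.

--- A general module of dimension $g+h$ has a submodule of dimension $g$ if
and only if $\ext(g,h)=0$. Moreover, $\ext(\alpha,z)$ is the maximum of
$-\langle g,z\rangle$ over such decompositions $\alpha=g+h$
\cite[Theorems 3.3 and 5.4]{sch92}.

--- Let $E$ be exceptional, and let $\tau$ be the Auslander--Reiten
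translation. For every module $X$ the dual of $\Ext(E,X)$ is
$\Hom(X,\tau E)$. The category $E^\perp$ of modules with
$\Hom(E,X)=\Ext(E,X)=0$ is an exact extension closed subcategory,
equivalent to the category of modules over an acyclic quiver with one
vertex fewer \cite{gl91,sch91}. The module $E$ is a summand of a tilting
module \cite{bon81}.

Call $\theta$ \emph{interior} if every weight near $\theta$ has a non-zero
semistable module. By Lemma~\ref{basic}, interior points of $\Sigma_\Gamma$
give interior weights. For a dimension vector $z$ put
$\theta_z=\theta-\theta(z)/|z|$, so that $\theta_z(z)=0$.

\begin{definition}
A module $Z$ of dimension $z$ is a \emph{$c$-expander} if
$\theta_z(Z')\le-c\min(|Z'|,|Z/Z'|)$ for all submodules $Z'$.
\end{definition}

A weight $\sigma$ with $\sigma(z)=0$ satisfies
$|\sigma(Z')|\le\|\sigma\|\min(|Z'|,|Z/Z'|)$. So a $c$-expander is a brick,
and it is semistable for all weights which vanish on $z$ and lie within
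$c$ of $\theta_z$.

\begin{theorem}\label{expand}
Let $\theta$ be an interior weight on an oriented star. There are a
subcategory $\mathcal C$, obtained by repeated passage to perpendicular
categories and equivalent to the modules over an acyclic quiver $Q'$, a
real vector $\beta$, and $c,\varepsilon_0>0$, with the following
properties. Let $\Lambda$ be the lattice generated by the dimension vectors
of $\mathcal C$.

\textup{(i)} $\beta$ is a positive combination of the dimension vectors of
all simple objects of $\mathcal C$, and $|\beta|=1$, $\theta(\beta)=0$,
$q(\beta)<0$.

\textup{(ii)} Every $\theta$-strict module belongs to $\mathcal C$.

\textup{(iii)} Call $z\in\Lambda$ \emph{admissible} if
$|z|>1/\varepsilon_0$ and $\bigl|z/|z|-\beta\bigr|<\varepsilon_0$. For such
$z$, in the affine space $\Rep(Q',z)$ of objects of $\mathcal C$ of
dimension $z$, those which are not $c$-expanders form a Zariski closed set
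of codimension at least two.
\end{theorem}

We decrease $\varepsilon_0$ whenever needed.

\begin{proof}
We use only the following property of a star: there is a linear functional
$\ell$, non-negative on dimension vectors, with $q$ positive definite on
$\ker\ell$. (Take the dimension at the root.) It passes to perpendicular
categories, so we may use induction on the number of vertices.

Call an exceptional module $E$ \emph{compatible} if $\theta\ge0$ on the
quotients of $E$ and $\theta\le0$ on the submodules of $\tau E$. Call a
vertex $i$ compatible if $\theta\le0$ on the submodules of the
indecomposable injective module $I_i$.

1. Suppose that $E$ is compatible. The weight $\langle E,\cdot\rangle$ is
positive on non-zero quotients of $E$ and negative on non-zero submodules
of $\tau E$. So are all weights near
$\theta+\varepsilon\langle E,\cdot\rangle$, $\varepsilon>0$, and therefore
their semistable modules lie in $E^\perp$. Taking $\varepsilon$ small, we
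see that the restriction of $\theta$ to $E^\perp$ is interior. The
$\theta$-strict modules also lie in $E^\perp$, and are strict there. By
induction, it remains to show that an expander $Z$ of $E^\perp$ of
admissible dimension is an expander over $Q$, with a smaller constant.

Let $Z'\subset Z$. Define $Z^+\supset Z'$ so that $Z^+/Z'$ is the sum of
all images of $E$ in $Z/Z'$. Then $\Ext(E,Z^+/Z')=0$, so
$\Hom(E,Z/Z^+)=0$ and $Z^+\in E^\perp$. Since
$\Hom(E,Z/Z')\cong\Ext(E,Z')$, we have $|Z^+|\le C|Z'|$. Dually, there is
$Z^-\subset Z'$ in $E^\perp$ such that $Z'/Z^-$ embeds in a sum of copies
of $\tau E$ and $|Z/Z^-|\le C|Z/Z'|$. Compatibility gives
$\theta(Z')\le\theta(Z^\pm)$. Replacing $\theta$ by $\theta_z$ here costs
$O(\varepsilon_0)\min(|Z'|,|Z/Z'|)$. So the required inequality holds if
$|Z'|$ or $|Z/Z'|$ is at most $|z|/2C$.

Otherwise add images of $E$ to $Z'$ one at a time, until we reach $Z^+$ or
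the codimension falls to $|z|/2C$. This does not decrease $\theta$. The
resulting submodule has dimension and codimension at least $|z|/3C$, and
the inequality is known for it. Hence $\theta_z(Z')\le-c'|z|$.

If a vertex $i$ is compatible, decrease $\theta_i$ slightly and pass in the
same way to the modules with $X_i=0$. They are closed under submodules, so
nothing more is needed.

2. From now on assume that nothing is compatible. Write
$\theta=\langle\gamma,\cdot\rangle=-\langle\cdot,\gamma'\rangle$. Then
$\gamma_i=\theta(I_i)>0$. Indeed, otherwise a minimal non-zero quotient of
$I_i$ with $\theta\le0$ is injective and gives a compatible vertex. Dually,
using projective modules, $\gamma_i'>0$. Also $q(\gamma')=q(\gamma)$.

Let $K=\{g\ge0:q(g)\le0\}$. If $g,h\in K$ and $\ell(g)=\ell(h)=1$, then
$0\le q(g-h)=q(g)+q(h)-(g,h)$. Thus non-zero $g,h\in K$ satisfy
$(g,h)\le0$, with equality only if they are proportional and $q(g)=0$. In
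particular, $K$ is convex.

Consider dimension vectors $\alpha$ whose directions tend to that of
$\gamma$. We have $\langle\alpha,N\rangle\ge-\ext(\alpha,E)$ for quotients
$N$ of $E$, and $\langle\alpha,N\rangle\le\ext(E,\alpha)$ for submodules
$N$ of $\tau E$. Hence
\begin{equation}\label{noE}
\text{no fixed exceptional $E$ satisfies }
\ext(E,\alpha)+\ext(\alpha,E)=o(|\alpha|).
\end{equation}

Suppose that along such a sequence the general modules have exceptional
summands $E_\alpha$. By \eqref{noE} the lengths of all exceptional summands
tend to infinity. So the directions of all summands approach $K$, and
$\gamma\in K$. Since $(E_\alpha,\alpha)\ge0$, the directions of $E_\alpha$
tend to that of $\gamma$. Then $\theta$ is a limit of weights
$\sum c_j\langle T_j,\cdot\rangle$ with $c_j>0$ and $T=\bigoplus T_j$
tilting. A semistable module $X$ for such a weight has
$\Hom(T,X)=\Hom(X,\tau T)=0$, so $X=0$. This is impossible, as $\theta$ is
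interior.

Hence for $\alpha$ near the ray of $\gamma$ all summands lie in $K$. So
$q\le0$ near $\gamma$, and moving along $\ker\ell$ shows that
$q(\gamma)<0$. Different summands $g,h$ satisfy $(g,h)\ge0$, so if there
were several, we would have $q(\alpha)=0$. Thus the general module of
dimension $\alpha$ is a brick.

3. We claim that there is $c_1>0$ such that for $\alpha$ near the ray of
$\gamma$,
\begin{equation}\label{canon}
\alpha=g+h,\quad\ext(g,h)=0\quad\Longrightarrow\quad
\langle g,h\rangle-\langle h,g\rangle\ge c_1|g||h|.
\end{equation}
Here $\langle g,h\rangle\ge0$. A proper quotient of a brick has no non-zero
map to a submodule, so $-\langle h,g\rangle=\ext(h,g)\ge0$. If
\eqref{canon} fails, then along a sequence both numbers are $o(|g||h|)$.
The limit directions $\hat g,\hat h$ satisfy $(\hat g,\hat h)=0$, and
$\gamma$ is a non-negative combination of them. As $q(\gamma)<0$, they do
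not both lie in $K$.

Say $\hat g\notin K$; the other case is dual. Along a subsequence some
fixed exceptional $E$ occurs in the general module of dimension $g$ with
multiplicity at least a constant times $|g|$. Then
$\ext(E,g)=\ext(g,E)=\ext(E,h)=0$ and $\ext(h,E)=o(|h|)$. Since $\ext$ is
subadditive, this contradicts \eqref{noE}.

Put $\beta=(\gamma+\gamma')/|\gamma+\gamma'|$ and $Q'=Q$. Then (i) and (ii)
hold, and $\langle\cdot,\beta\rangle$ is a positive multiple of
$\langle\cdot,\gamma\rangle-\langle\gamma,\cdot\rangle$. Let $\alpha$ and
$z$ be near the rays of $\gamma$ and $\beta$, with
$\langle\alpha,z\rangle=0$. Up to scaling, $\langle\cdot,z\rangle$ is close
to $\langle\cdot,\alpha\rangle-\langle\alpha,\cdot\rangle$, and both vanish
on $\alpha$. So \eqref{canon} gives $\langle g,z\rangle\ge0$ for all $g$ as
above. Hence $\Ext$ and $\Hom$ from a general module of dimension $\alpha$
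to a general module $Z$ of dimension $z$ vanish. It follows that
$\langle\alpha,z'\rangle\le0$ for the dimension $z'$ of any submodule of
$Z$.

Varying $\alpha$, we get $\theta_z(z')\le-c_2\dist(z',\mathbb Rz)$. As
$\langle z',z-z'\rangle\ge0$ and $q(\beta)<0$, the directions of $z'$ and
$z-z'$ cannot both be close to $\beta$. So
$\dist(z',\mathbb Rz)\ge c_3\min(|z'|,|z-z'|)$, and $Z$ is a
$c_4$-expander.

4. Let $c\le c_4/2$. The modules which are not $c$-expanders form a closed
set. Suppose it contains an irreducible hypersurface. A general point $W$
of this hypersurface differs from a $c_4$-expander in one matrix entry.
Each submodule $W'\subset W$ has bounded codimension in a submodule of that
expander, so $\theta_z(W')\le C-c_4\min(|W'|,|W/W'|)$. Hence a violating
submodule has bounded dimension or bounded codimension.

The two cases are dual, and we treat the first. Only finitely many
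dimension vectors occur, so for small $c$ and $\varepsilon_0$ we have
$\theta(W')\ge0$. Taking $W'\ne0$ minimal with this property, we have
$\theta\ge0$ on all its quotients. Then $W'$ has no non-zero map to a
$c_4$-expander of any admissible dimension $w$, so
$\langle W',w\rangle\le0$. The Euler form is non-degenerate, hence
$\langle W',\beta\rangle<0$. But the modules having a submodule of
dimension $w'=\dim W'$ form a set of codimension at least
$-\langle w',z-w'\rangle$. This exceeds $1$ for small $\varepsilon_0$, a
contradiction.
\end{proof}

\section{Non-amenable representations}
Fix an interior weight $\theta$ and the data of Theorem~\ref{expand}.

\begin{lemma}\label{plank}
For each admissible $z$ there is a solution $y$ of dimension $z$ and some
weight $\eta$, with $\|\eta-\theta_z\|\le1/|z|$ and $\|y\|\le C$, such that
every weight $\sigma$ with $\sigma(z)=0$ equals $d_y^*\rho$ for a tuple
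with $\|\rho\|\le C\|\sigma\|$. The constant $C$ does not depend on $z$.
\end{lemma}

\begin{proof}
Restrict the quiver to the support of $z$. In the space of weights
vanishing on $z$, choose rational points $\sigma_1,\dots,\sigma_m$ very
near the vertices of a regular simplex with centre $\theta_z$ and radius
$c/2$. Let $\eta$ be their mean. It suffices to treat $\sigma=\sigma_j$.

An expander is $\sigma_j$-semistable. So there is a non-zero semi-invariant
whose weight is a positive multiple of $\sigma_j$ \cite{kin94}, and
semi-invariants are spanned by determinants \cite{dw00}. Thus there are
$k_j>0$ and a module $M_j$ with $\langle M_j,\cdot\rangle=k_j\sigma_j$ such
that $f_j(y)=\det d_{M_j,Y}$ is not identically zero. It satisfies
$f_j(gyg^{-1})=\prod_i(\det g_i)^{-k_j\sigma_{j,i}}f_j(y)$.

Let $y$ maximize
\[
F(y)=\frac1m\sum_j\frac1{k_j}\log|f_j(y)|^2-\|y\|_2^2 ,
\]
and define $\rho_j$ by $\Tr\rho_j^*v=f_j'(y)v/(k_jf_j(y))$. The
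transformation rule gives $d_y^*\rho_j=\sigma_j$. At the maximum
$y=\frac1m\sum\rho_j$, so $\mu(y)=d_y^*y=\eta$.

To bound $\rho_j$, let $v$ have a single non-zero component, of rank one
and norm one. Let $n_j(R)$ be the number of zeros $\zeta_\nu$ of
$f_j(y+\zeta v)$ with $|\zeta_\nu|\le R$. This polynomial has degree at
most $|M_j|\le C_1k_j$. Average the inequality $F(y+\zeta v)\le F(y)$ over
$|\zeta|=\sqrt e\,R$. Jensen's formula gives $n_j(R)\le emk_jR^2$. Hence
\[
|\Tr\rho_j^*v|\le\frac1{k_j}\sum_\nu\frac1{|\zeta_\nu|}
\le\int_0^\infty\min(emR^2,C_1)\,\frac{dR}{R^2}.
\]
This bounds the operator norms of $\rho_j$, and so of $y$.
\end{proof}

We say that $\theta$ is of \emph{rational type} if for every
$\varepsilon_0$ it vanishes on some admissible vector. Otherwise it is of
\emph{irrational type}.

\begin{theorem}\label{flow}
If $\theta$ is of irrational type, then some $M_N\otimes\mathcal O_2$
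contains a solution of weight $\theta$ with a flow.
\end{theorem}

\begin{proof}
Let $z\in\Lambda$ run through a sequence with $N=|z|\to\infty$ and
$z/N\to\beta$. Take $y$ and $\eta$ from Lemma~\ref{plank}, and write
$d=d_y$, $\Delta=\Delta_y$. We may assume that the normalized traces of all
polynomials in $y_a,y_a^*,e_i$ converge. Call a family $g_j\in M_N$
\emph{Bessel} if it is the image of an orthonormal family under a
contraction for the Hilbert--Schmidt norm. Then $\sum g_j^*g_j\le N$ and
$\sum g_jg_j^*\le N$.

1. Let $f_j$ be an orthonormal basis of the graded matrices with
$\Delta f_j=s_j^2f_j$, $s_j\ge0$. We claim that for every sequence
$s\to0$,
\begin{equation}\label{low}
\Bigl\|\frac1N\sum_{s_j\le s}(f_j^*f_j+f_jf_j^*)\Bigr\|\to0.
\end{equation}
Consider the von Neumann algebra generated by $y_a,e_i$ in a tracial
ultraproduct of the $M_N$. Suppose it has a summand which is a matrix
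algebra, with unit $p$. By Lemma~\ref{plank}, every weight $\sigma$ with
$\sigma(\beta)=0$ has the form $d^*\rho$ in the ultraproduct, so $p\sigma$
has trace zero. Hence the dimension vector of this summand is proportional
to $\beta$, which is impossible for irrational type. So the algebra is
diffuse.

Given $\varepsilon>0$, Kaplansky's density theorem now gives a self-adjoint
polynomial $h$ in the generators and $\delta>0$ such that, for large $N$,
each interval of length $2\delta$ contains at most $\varepsilon N$
eigenvalues $h_\alpha$ of $h$. Let $P_0$ be the projection onto the span of
the $f_j$ with $s_j\le s$. Let $P_1$ be the projection onto the span of the
matrix units $E_{\alpha\alpha'}$ with $|h_\alpha-h_{\alpha'}|\le\delta$. By
\eqref{bochner}, $\|[h,f]\|_2=O(s)\|f\|_2$ on the range of $P_0$. So
$\|(1-P_1)P_0\|\to0$ and $P_0\le2P_1+o(1)$. Regard the Hilbert space $M_N$
as $\mathbb C^N\otimes\overline{\mathbb C^N}$. Both normalized partial
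traces of $P_1$ are at most $\varepsilon$, and \eqref{low} follows.

2. Fix a positive sequence $s\to0$ with $\|\eta-\theta\|\le s^2$. For graded
elements of $M_N\otimes\mathcal O_2$ write $b\equiv b'$ if
$b-b'=d^*\rho+o(1)$ with $\|\rho\|=o(1/s)$.

For $s_j>s$ put $w_j=df_j/s_j$. These tuples are orthonormal and
$d^*w_j=s_jf_j$. Substituting these two relations gives
\[
w_j^*w_j-f_j^*f_j=-d^*(f_j^*w_j)/s_j,\qquad
w_jw_j^*-f_jf_j^*=-d^*(w_jf_j^*)/s_j.
\]
The tuples $N^{-1}\sum f_j^*w_j/s_j$ and $N^{-1}\sum w_jf_j^*/s_j$ are
$o(1/s)$. Indeed, by the Cauchy--Schwarz inequality the terms with
$s_j>\sqrt s$ contribute $O(s^{-1/2})$, and the others contribute $o(1/s)$
by \eqref{low} applied to $\sqrt s$.

Complete the $w_j$ by tuples $v_j$ to an orthonormal basis. On the span of
the $v_j$ we have $\|d^*\|\le s$. Choose isometries $S_j\in\mathcal O_2$
with orthogonal ranges, and put
\[
v=N^{-1/2}\sum v_j\otimes S_j,\qquad v'=N^{-1/2}\sum v_j\otimes S_j^*.
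\]
These tuples are bounded, and $d^*v$, $d^*v'$ are $O(s)$. Sums over full
orthonormal bases can be computed with matrix units. Using \eqref{low}
again, we get
\[
v^*v=\frac1N\sum v_j^*v_j\equiv
\frac1N\Bigl(\sum_az_{a^+}e_{a^-}-\sum_iz_ie_i\Bigr).
\]
The right-hand side is a weight with value $-q(z)/N$ at $z$. By
Lemma~\ref{plank} it is equivalent to the scalar $-q(z)/N^2$. The same
argument applies to $v'v'^*$. Thus
\begin{equation}\label{index}
v^*v\equiv v'v'^*\equiv-q(\beta)>0.
\end{equation}

3. Let $g$ be a component $v_a$ or $v_a'^*$. We claim that $gb\equiv0$ and
$b^*g^*\equiv0$ whenever $b$ is bounded and $gb$ is graded. Put
$T=s^{-1/2}$ and $\Phi=e^{-T\Delta}$. A bounded graded element is
equivalent to its image under $\Phi$, because
$1-\Phi=d^*d\int_0^Te^{-u\Delta}du$. Also
$\|\Phi(gb)\|^2\le\|\Phi(gg^*)\|\|b\|^2$. So it suffices to show that
$\Phi(gg^*)\to0$.

We have $g=N^{-1/2}\sum g_j\otimes S_j$ for a Bessel family in some
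$e_iM_N$. Hence, for a contraction $C$,
\[
g=(1\otimes C)\,N^{-1/2}\sum E_{\alpha\alpha'}\otimes S_{\alpha\alpha'},
\]
where the sum is over the matrix units of $e_iM_N$, and the
$S_{\alpha\alpha'}$ are isometries with orthogonal ranges. So
$\|\Phi(gg^*)\|$ is at most the norm of the matrix
$N^{-1}\sum\Phi(E_{\alpha\alpha'})\otimes E_{\alpha\alpha'}$, summed over
the matrix units of $e_iM_Ne_i$. The square of its Hilbert--Schmidt norm is
at most $N^{-2}\sum_je^{-2Ts_j^2}$. This tends to zero, since by
\eqref{low} only $o(N^2)$ of the $s_j$ are below $T^{-1/4}$.

4. By step 3 and \eqref{index} there are tuples $\rho_1,\rho_2$ of norm
$o(1/s)$ with
\[
\mu(v+v')=L_y\rho_1+o(1),\qquad
[(v+v')^*,v]=-q(\beta)+d^*\rho_2+o(1).
\]
Choose $t\to0$ such that $s/t$, $t\|\rho_1\|$ and $t\|\rho_2\|$ tend to
zero. Put
\[
x=y+t(v+v')-t^2\rho_1,\qquad\rho=(v/t-\rho_2)/|q(\beta)|.
\]
Then $\mu(x)=\theta+o(t^2)$, $d_x^*\rho=1+o(1)$ and $\|\rho\|=O(1/t)$. For
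large $N$, Lemma~\ref{correct}(ii) applies.
\end{proof}

\section{A criterion of wildness}
We will attach an expander to the solution of Theorem~\ref{flow}, and then
use its self-extensions to insert arbitrary operators. Let $Z$ be a
$c$-expander of admissible dimension $z$, with arrows $y$ and a fixed inner
product. Let $\mathcal S$ be the space of graded self-adjoint operators on
$Z$ of trace zero. For $s\in\mathcal S$ let $Z_s$ be the module with arrows
$y_s=e^sye^{-s}$. The first lemma is a perturbed form of King's theorem.

\begin{lemma}\label{king}
If $G\colon\mathcal S\to\mathcal S$ is continuous and
$\|G(s)\|_1\le c/3$ in the trace norm, then $\mu(y_s)+G(s)=\theta_z$ for
some $s$.
\end{lemma}

\begin{proof}
Let $\|s\|=1$. In an eigenbasis of $s$,
\[
\Tr s(\theta_z-\mu(y_{Ts}))=\Tr s\theta_z+
\sum(s_\alpha-s_{\alpha'})e^{2T(s_\alpha-s_{\alpha'})}|y_{\alpha\alpha'}|^2 .
\]
This is non-decreasing in $T$. It tends to infinity unless all spectral
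subspaces $\{s\le r\}$ are submodules. In that case its limit is
$-\int\theta_z(\{s\le r\})\,dr\ge c$. By compactness it exceeds $c/2$ for
large $T$, uniformly in $s$. So the vector field $\theta_z-\mu(y_s)-G(s)$
points outwards on a large Euclidean sphere, and has a zero by Brouwer's
theorem.
\end{proof}

\begin{lemma}\label{nonvan}
Fix $R$, and let $\varepsilon_0$ be small. If $Z\in\mathcal C$, and $X\ne0$
is a solution of weight $\theta$ in a Hilbert space with a flow of norm at
most $R$, then $d_{Z,X}$ is bounded below but not onto.
\end{lemma}

\begin{proof}
By Lemma~\ref{king} with $G=0$ and Lemma~\ref{basic}(ii), $d_{W,X}$ is
bounded below for every expander $W\in\Rep(Q',z)$. These form a connected
open set. So if $d_{Z,X}$ is onto, all these operators are invertible. They
depend polynomially on $W$, and by Hartogs' theorem the inverse extends
across the complement, which has codimension at least two. Thus
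$\Hom(W,X)=0$ for every $W$, including the semisimple one, which contains
all simple objects of $\mathcal C$. But $X$ is $\theta$-strict, so it lies
in $\mathcal C$ and has a simple subobject there.
\end{proof}

\begin{lemma}\label{attach}
Let $X$ and $Z$ be as in Lemma~\ref{nonvan}. Suppose that
$\varepsilon=\theta(z)$ is positive and smaller than a constant depending
only on $X$ and $c$. Then there is a solution of weight $\theta$ of the
form
\[
\tilde x=\begin{pmatrix}e^hxe^{-h}&\xi\\0&y_s\end{pmatrix},
\]
with $h$ graded, self-adjoint and $\|h\|_2=O(\varepsilon)$. The operator
$\Delta_{\tilde x}$ is invertible on graded Hilbert--Schmidt operators.
\end{lemma}

\begin{proof}
Write $X_h$ for the module with arrows $x_h=e^hxe^{-h}$. The equations are
\[
\mu(x_h)=\theta+\xi\xi^*,\qquad d_{Z_s,X_h}^*\xi=0,\qquad
\mu(y_s)+\xi^*\xi=\theta.
\]
Let $\mathcal S_0=\{s:\|\mu(y_s)-\theta_z\|_1\le2\varepsilon\}$. By
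Lemma~\ref{basic}(ii), $d_{Z_s,X_h}$ is bounded below for
$s\in\mathcal S_0$ and small $h$, with a constant independent of $Z$.

Fix $\xi_0$ outside the range of $d_{Z,X}$. Project $\xi_0e^{-s}$ first to
$\ker d_{Z_s,X}^*$ and then to $\ker d^*_{Z_s,X_h}$, and rescale it to have
Hilbert--Schmidt norm $\sqrt\varepsilon$. The result $\xi(s,h)$ is
continuous, and $\xi\xi^*$ is $O(\varepsilon)$-Lipschitz in $h$. We have
$\mu(x_h)=\theta-2\Delta_xh+O(\|h\|_2^2)$, and $\Delta_x$ is invertible on
graded Hilbert--Schmidt operators by Lemma~\ref{basic}(ii). So the
contraction principle solves the first two equations, with
$h=h(s)=O(\varepsilon)$ continuous on $\mathcal S_0$.

The map $G(s)=\xi^*\xi-\varepsilon/|z|$ takes values in $\mathcal S$, with
trace norm at most $2\varepsilon$. Extend it to $\mathcal S$ with the same
bound. The point given by Lemma~\ref{king} lies in $\mathcal S_0$ and
solves the third equation.

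The operator $d_{\tilde x}$ is block triangular. Three of its diagonal
blocks are bounded below, and the fourth, $d_{Z_s,Z_s}$, acts in finite
dimension. So its range is closed, and an element of its kernel vanishes on
$X_h$ and is determined by the scalar it induces on $Z_s$. This scalar is
zero, because the extension does not split.
\end{proof}

\begin{lemma}\label{endo}
Let $v_1,\dots,v_m$ be orthonormal tuples in $\ker d_y^*$, let $u_j$ be
operators in a Hilbert space, and put $U=\sum v_j\otimes u_j$. If
$\delta\ne0$ is small in terms of $y$ and $\max\|u_j\|$, then every bounded
endomorphism of the module $y\otimes1+\delta U$ is $1\otimes T_0$, where
$T_0$ commutes with the $u_j$.
\end{lemma}

\begin{proof}
Write it as $1\otimes T_0+T_1$, where $T_1$ has zero partial trace over
$Z$. Then $d_yT_1+\delta[U,T_1]+\delta\sum v_j\otimes[u_j,T_0]=0$. Project
the first tensor factor onto the range of $d_y$. As $Z$ is a brick, this
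gives $\|T_1\|\le C|\delta|\|T_1\|$. So $T_1=0$, and then $[u_j,T_0]=0$.
\end{proof}

We use three further facts. A separable unital exact $C^*$-algebra embeds
unitally in $\mathcal O_2$ \cite{kp00}. All non-zero projections of
$\mathcal O_2$ are equivalent \cite{cun81}. Finally, Graves' theorem
\cite{gra50} applies to a $C^1$ map $\Psi(p,w)$ of Banach spaces whose
derivative in $w$ is onto at a zero of $\Psi$. It gives, for $(p,w)$ near
that zero, a point $w'$ with $\Psi(p,w')=0$ and
$\|w'-w\|\le C\|\Psi(p,w)\|$.

\begin{theorem}\label{main}
For any star-shaped graph $\Gamma$ and any pair $(\chi,\lambda)$, the
following conditions are equivalent.

\textup{(a)} $(\chi,\lambda)$ is an interior point of $\Sigma_\Gamma$.

\textup{(b)} Every finitely generated $C^*$-algebra which contains
$\mathcal O_2$ unitally is a quotient of
$\mathcal A_{\Gamma,\chi,\lambda}$.

\textup{(c)} $\mathcal A_{\Gamma,\chi,\lambda}$ is $*$-wild.

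\textup{(d)} $\mathcal A_{\Gamma,\chi,\lambda}$ has a non-amenable
representation.
\end{theorem}

\begin{proof}
For (b)$\Rightarrow$(c) take $\mathcal O_2\otimes C^*(F_2)$. For
(c)$\Rightarrow$(d) use the regular representation of $F_2$.

Assume (d). The map $(h_l)\mapsto\sum i[h_l,A_l]$ is then onto the
self-adjoint operators. Indeed, otherwise duality gives self-adjoint
operators $k_\nu$ with $\|k_\nu\|_1=1$ and $\|[A_l,k_\nu]\|_1\to0$. The
absolute value is uniformly continuous on bounded sets in the trace norm
\cite{kos84}, so the $|k_\nu|$ have the same property. A limit of the
corresponding states would make the representation amenable. Now apply
Graves' theorem to $\sum e^{ih_l}A_l(\chi')e^{-ih_l}-\lambda'$, where
$A_l(\chi')$ has the spectral projections of $A_l$ and eigenvalues given by
$\chi'$. This proves (a).

Assume (a), and let $D\supset\mathcal O_2$ be as in (b). We will find a
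solution in $D$, with $e_i\in\mathcal O_2$, such that in the universal
representation every graded operator commuting with the solution and its
adjoint commutes with $D$. By the bicommutant and Hahn--Banach theorems the
solution and the $e_i$ then generate $D$. By \eqref{corner},
$\mathcal A_{\Gamma,\chi,\lambda}$ maps onto $e_0De_0\cong D$.

The space $\ker d_y^*$ of an expander has dimension $1-q(z)$, which is as
large as we wish. We consider two cases.

1. Let $\theta$ be of rational type. By Lemma~\ref{king} there is an
expander $Z$ which is a solution of weight $\theta$. Embed
$M_{|z|}$ unitally in $\mathcal O_2$, so that $D=M_{|z|}\otimes F$ with
$F\cong D$. Let $u_1,\dots,u_4$ be the real and imaginary parts of Cuntz
isometries $S_1,S_2\in F$, and let $u_5,\dots,u_m$ be self-adjoint
generators of $F$. With $U$ as in Lemma~\ref{endo}, consider the analytic
expression
\[
\delta^{-2}\bigl(\mu(e^{\delta^2h}(y+\delta U)e^{-\delta^2h})-\theta\bigr)
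=\mu(U)-2\Delta_yh+O(\delta).
\]
The range of $\Delta_y$ on graded elements is the kernel of the partial
trace, and the partial trace of $\mu(U)$ is $\sum[u_j^*,u_j]=0$. So for
$\delta=0$ the expression vanishes at some self-adjoint $h$.

Its derivative in $h,u_1,\dots,u_4$, with the $u_j$ varying in $F$, is
onto. Indeed, the map
\[
b\mapsto\tfrac12\sum_i[S_i^*,S_ib]=b-\tfrac12\sum_iS_ibS_i^*
\]
is invertible on $F$. Hence for small $\delta\ne0$ we get a solution with
$u_5,\dots,u_m$ unchanged. Lemma~\ref{endo} shows that it has the required
commutant.

2. Let $\theta$ be of irrational type. Represent the algebra
$B=M_N\otimes\mathcal O_2$ of Theorem~\ref{flow} in a separable space $H$,
and let $X$ be its solution. By Dirichlet's theorem there are
$z_k\in\Lambda$ with $|z_k|\to\infty$ whose distance to the ray of $\beta$
tends to zero. The numbers $\theta(z_k)$ tend to zero and are eventually
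non-zero. Taking $z_k$, or $z_l-z_k$ with $l\gg k$, we get an admissible
$z$ with $\theta(z)$ positive and arbitrarily small.

Take $\tilde x$ from Lemma~\ref{attach}, and rename $Z_s$, $y_s$ as $Z$,
$y$. Let $\mathcal K$ be the compact operators on $H\oplus Z$, and $P$ the
projection onto $H$. Embed the nuclear algebra $(B\oplus0)+\mathcal K$
unitally in $\mathcal O_2\subset D$. For a rank one projection
$p\in\mathcal K$ put $F=pDp\cong D$, so that
$(1-P)D(1-P)=M_{|z|}\otimes F$. Let $\mathcal L$ be the closed left ideal
of $D$ generated by $\mathcal K$.

\emph{Correction of errors.} Let $k\in\mathcal K$ be a graded projection,
and $b\in D$ a graded element. For $\Delta=\Delta_{\tilde x}$ we have
\begin{equation}\label{decay}
\|e^{-T\Delta}(bk)\|^2\le\|b\|^2\|e^{-T\Delta}k\|_2 ,
\end{equation}
which decays exponentially. So $bk=\Delta\phi$ with $\phi\in\mathcal L$,
and graded elements of $\mathcal L+\mathcal L^*$ lie in the closure of the
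range of $\Delta$. The same estimate holds for $\Delta_x$ in $PDP$.

Consider $\mu(g(\hat x+w)g^{-1})$, where $w$ is a tuple in $PDP$ and $g$ is
graded and invertible. Its derivative in $(w,g)$ at $\hat x=\tilde x$,
$w=0$, $g=1$ is onto. Indeed, the flow of $x$ is a flow for $x_h$, so by
Lemma~\ref{correct}(i) we can prescribe the $PDP$-block by the choice of
$w$. The remaining blocks are in the range of $\Delta$, by \eqref{decay}
with $k=1-P$. So Graves' theorem applies to this map.

\emph{A deformation which reaches all of $X$.} Using a basis of $Z$,
identify tuples in $PD(1-P)$ with columns over $Dp$. Then $d_{Z,X_h}$ acts
by a left invertible matrix over the $C^*$-algebra generated by $x_h$ and
the $Pe_i$. Let $\Pi$ be the projection onto the complement of its range.
Choose a column $V$ over $Dp$ with $VV^*=1$, and let $\zeta$ be the tuple
corresponding to $\Pi V$. By \eqref{decay} there is a graded
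$\phi\in\mathcal L$ such that
\[
v=\zeta+d_{\tilde x}\phi\quad\text{satisfies}\quad d_{\tilde x}^*v=0.
\]
Put $b=Pvv^*P$. We claim that for some graded self-adjoint $g_1\in PDP$ and
some $c_1>0$,
\begin{equation}\label{full}
b-2\Delta_xg_1\ge c_1P.
\end{equation}
By Ces\`aro averaging of $e^{-T\Delta_x}b$, it suffices to show that
$\omega(b)>0$ for every state $\omega$ on the graded part of $PDP$ with
$\omega\circ\Delta_x=0$.

Let $r\in D^{**}$ be the support of $\omega$. From
$\omega(\Delta_x(P-r))=0$ we see that $r$ commutes with $x$. By
\eqref{decay}, $r\mathcal K=0$. Suppose that $\omega(b)=0$, so that $rv=0$.
Multiplying on the right by $P$ shows that $f=r\phi Pe^h$ satisfies
$d_xf=0$. Thus $f$ is fixed by $e^{-T\Delta_x}$, and $f=0$ by
\eqref{decay}. Multiplying $rv=0$ by $1-P$ now gives
$r\zeta=-d_{Z,X_h}(r\phi(1-P))$. Applying $\Pi$, we get $r\zeta=0$, hence
$r\Pi=0$. This contradicts Lemma~\ref{nonvan} for the restriction of $x$ to
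the range of $r$, which has the compressed flow. So \eqref{full} holds.

\emph{The solution.} Choose a tuple $w$ in $PDP$ with $L_xw=b$. Form $U$ as
in Lemma~\ref{endo} from self-adjoint generators of $F$, and put
\[
\hat x=\begin{pmatrix}e^h(x+\delta^2w)e^{-h}&\xi+\delta\zeta\\
0&y+\delta^3U\end{pmatrix},\qquad g_0=e^{\delta^2g_2}(1-\delta\phi).
\]
Conjugating $\hat x$ by $1-\delta\phi$ gives
$\tilde x+\delta v+\delta^2w'+O(\delta^3)$, where $w'-w$ has components in
$\mathcal L+\mathcal L^*$. Hence, for graded self-adjoint $g_2$,
\[
\mu(g_0\hat xg_0^{-1})=\theta+
\delta^2(L_{\tilde x}w'+v^*v-vv^*-2\Delta g_2)+O(\delta^3).
\]
The element $L_{\tilde x}w'+v^*v-vv^*$ lies in $\mathcal L+\mathcal L^*$.
So, given $\varepsilon_1>0$, we can choose $g_2$ to make the coefficient of
$\delta^2$ smaller than $\varepsilon_1$. For small $\delta>0$, Graves'
theorem gives a solution $g(\hat x+w_2)g^{-1}$, with $w_2$ in $PDP$ and
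$\|w_2\|\le C\varepsilon_1\delta^2$. Here $C$ does not depend on
$\varepsilon_1$.

In the universal representation of $D$, let $X'$ and $Y$ be the upper and
lower diagonal blocks of $\hat x+w_2$. Conjugate $X'$ by
$e^{\delta^2g_1}e^{-h}$. By \eqref{full}, if $\varepsilon_1$ and then
$\delta$ are small, $X'$ is similar to a module with
\begin{equation}\label{super}
\mu\ge\theta+c_1\delta^2/2.
\end{equation}

\emph{The commutant.} Let $T$ be a graded operator commuting with the
solution and its adjoint. Then $g^{-1}Tg$ is an endomorphism of
$\hat x+w_2$. There is no non-zero bounded homomorphism $X'\to Y$: the
operator $d_{X_h,Z}$ is given by a matrix with a one-sided inverse over
$D$, and $d_{X',Y}$ is a small perturbation of it. So $g^{-1}Tg$ induces an
endomorphism of $Y$. By Lemma~\ref{endo}, and since $p$ is full in $D$, the
same endomorphism is induced by an operator $T'$ commuting with $D$.

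The closed range of $T-T'$ reduces the solution and lies in $gX'$. So it is
a solution of weight $\theta$ which embeds boundedly in $X'$. By
\eqref{super} and Lemma~\ref{basic}(iii) it is zero. Hence $T=T'$.
\end{proof}

\section{Special characters}
Let $\Gamma$ be neither a Dynkin nor an extended Dynkin graph. Its largest
eigenvalue is $\delta=\kappa+\kappa^{-1}$ with $0<\kappa<1$. Let $(p_i)$ be
a positive eigenvector. For $\kappa\le r\le\kappa^{-1}$ put $u_i=p_i$ if
$i$ is at even distance from the root, and $u_i=rp_i$ otherwise. Let
$\mathcal B_r$ be the universal $C^*$-algebra of locally scalar
representations of $\Gamma$ with character $u$ \cite{kr05}. These consist
of operators $x_{ji}=x_{ij}^*\colon H_i\to H_j$ for adjacent $i,j$, with
$\sum_jx_{ij}x_{ji}=u_i$.

Along a branch numbered from the root we have $p_{j+1}<\kappa p_j$, so
$u_1>u_2>\dots>0$. The distinct positive numbers
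\[
u_1,\quad u_1-u_2,\quad u_1-u_2+u_3,\quad\dots
\]
define a character $\chi_r$, and we put $\lambda_r=u_0$. As in Section~1,
polar decompositions along the branches show that $e_0$ is a full
projection in $\mathcal B_r$ and
$e_0\mathcal B_re_0=\mathcal A_{\Gamma,\chi_r,\lambda_r}$. For
$r=\kappa^{\pm1}$ these pairs are, up to scaling, the two special
characters of \cite{ost05b}:
\[
\alpha_j^{(l)}=\frac{1+t+\dots+t^{j-1}}{1+t+\dots+t^{k_l}},\qquad
\lambda=1,\qquad t=\kappa^{\mp2}.
\]

\begin{theorem}\label{special}
The algebra $\mathcal A_{\Gamma,\chi_r,\lambda_r}$ is $*$-wild for
$\kappa<r<\kappa^{-1}$. For $r=\kappa^{\pm1}$ it is non-zero and nuclear.
\end{theorem}

\begin{proof}
A \emph{pair of ratio $a$} consists of spaces $H_i$ at the vertices of one
parity, spaces $H_j'$ at the other vertices, and operators
$y_{ji}\colon H_i\to H'_j$ with
\[
\sum_jy_{ji}^*y_{ji}=ap_i,\qquad\sum_iy_{ji}y_{ji}^*=p_j .
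\]
Let $H_i''$ be the orthogonal complement of the image of $H_i$ in
$\bigoplus_{j\sim i}H_j'$. Let $y'_{ij}$ be $\sqrt{p_i}$ times the
projection from $H_j'$ to $H_i''$. The reflected pair $(H',H'',y')$ has
ratio $\delta-1/a$, and $\sum_jy_{ij}'y_{ji}=0$. Reversing this
construction shows that each pair of ratio $\kappa^{-1}$ is the reflection
of a pair of the same ratio.

Start with $E_0=0$, and with $E_1=\mathbb C$ at each vertex of one parity.
Repeated reflection gives finite-dimensional pairs $(E_k,E_{k+1},y_k)$,
$k\ge1$. Their ratios $a_1=\delta$, $a_{k+1}=\delta-1/a_k$ decrease to
$\kappa^{-1}$.

1. Let $r_k$ be the value of $u_i/p_i$ at the vertices carrying $E_k$. Fix
$m\ge1$, and put $c_{m-1}=0$, $c_k=(r_k-c_{k-1})/a_k$. By induction,
\[
0\le(r_k-\kappa r_{k-1})/\delta\le c_k\le\kappa r_k,\qquad k\ge m.
\]
On $\bigoplus_{k\ge m}E_k$ put $W=\bigoplus\sqrt{c_k}\,y_k$ and
$x_{ji}=W_{ji}+W_{ij}^*$. Then $\sum_jx_{ij}x_{ji}=u_i$, so this is a
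non-zero representation $\pi_m$ of $\mathcal B_r$.

If $\kappa<r<\kappa^{-1}$, then $V=\bigoplus y_k/\sqrt{c_k}$ is bounded.
The operator $\sum_{i,j}[x_{ij},V_{ji}]$ equals $(a_k-1)p_i$ on $E_k$ for
$k>m$, and $a_mp_i$ on $E_m$. It is positive and invertible, so $\pi_m$ is
not amenable. Neither is its restriction to the full corner at the root,
since a state as in the definition of amenability would extend to matrices
over that corner. So Theorem~\ref{main} applies.

2. Let $r=\kappa^{\pm1}$. After scaling, the representations of
$\mathcal B_r$ are the pairs of ratio $\kappa^{-1}$. For each $m$ choose
the parity of $E_1$ so that $r_m=\kappa^{-1}$ and $r_{m+1}=1$. Then
$c_m\to1$ and $c_{m+1}\to0$ as $m\to\infty$.

The spaces split as $E_k=\bigoplus_oE_k^o$ according to the starting vertex
$o$. Compressing $\pi_m$ gives a unital completely positive map
\[
\varphi_m\colon\mathcal B_r\to
\mathcal F_m=\bigoplus_oB(E_m^o\oplus E_{m+1}^o).
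\]
For every polynomial $w$ in the generators,
$\|\varphi_m(w)-w(y_m)\|\to0$.

Let $\pi$ be the universal representation of $\mathcal B_r$. Write it as
$(H_m,H_{m+1},x_m)$, and reflect backwards to get pairs
$(H_k,H_{k+1},x_k)$, $k\ge0$. Put
$\tilde E_k=\bigoplus_oE_k^o\otimes H_{1,o}$. We define coisometries
$f_k\colon\tilde E_k\to H_k$ with $f_{k+1}y_k=x_kf_k$, starting from
$f_1=1$. At a vertex $i$, the coisometry $\bigoplus_{j\sim i}f_{k,j}$ takes
the image of $\tilde E_{k-1,i}$ into the image of $H_{k-1,i}$. So it
induces a coisometry $f_{k+1,i}$ of the orthogonal complements, as
required.

The isometry $J=(f_m\oplus f_{m+1})^*$ satisfies $y_m^*J=Jx_m^*$. Hence, at
each source vertex $i$,
\[
\sum_j(y_{m,ji}J-Jx_{m,ji})^*(y_{m,ji}J-Jx_{m,ji})=(a_m-\kappa^{-1})p_i\to0.
\]
Put $\psi_m(b)=J^*(b\otimes1)J$ for $b\in\mathcal F_m$. The construction is
equivariant under the unitaries commuting with $\pi$, so $\psi_m$ takes
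values in $\pi(\mathcal B_r)''=\mathcal B_r^{**}$. By the estimates above,
$\psi_m\varphi_m\to\pi$ pointwise in norm. Thus the inclusion of
$\mathcal B_r$ in its bidual is nuclear. Therefore $\mathcal B_r$ and its
corner are nuclear \cite[Chapter 2]{bo08}.
\end{proof}

\begin{corollary}
Let $n\ge5$. If $\lambda_-<\lambda<\lambda_+$, then
$\mathcal P_{n,\lambda}$ maps onto $\mathcal O_2\otimes C^*(F_2)$, so it is
$*$-wild, not exact and not simple. For all other $\lambda$ it is nuclear.
\end{corollary}

\begin{proof}
For the star with $n$ branches of length one, $\delta=p_0=\sqrt n$ and
$p_l=1$. So $\mathcal A_{\Gamma,\chi_r,\lambda_r}=\mathcal P_{n,\sqrt n/r}$,
and $\sqrt n\,\kappa^{\mp1}=\lambda_\pm$. Theorems \ref{main} and
\ref{special} cover the closed interval, since exactness passes to
quotients and subalgebras, and $C^*(F_2)$ is neither exact nor simple.
Outside the interval the algebra is finite-dimensional or zero by
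\cite{krs02}.
\end{proof}

\begin{thebibliography}{HKKP26}

\bibitem[BO08]{bo08}
N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional
approximations}, Grad. Stud. Math., vol.~88, Amer. Math. Soc., 2008.

\bibitem[Bon81]{bon81}
K.~Bongartz, \emph{Tilted algebras}, Lecture Notes in Math., vol.~903,
Springer, 1981, 26--38.

\bibitem[BW92]{bw92}
J.~Block and S.~Weinberger, \emph{Aperiodic tilings, positive scalar
curvature, and amenability of spaces}, J. Amer. Math. Soc. \textbf{5}
(1992), 907--918.

\bibitem[Cun81]{cun81}
J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math.
\textbf{113} (1981), 181--197.

\bibitem[Don85]{don85}
S.~K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex
algebraic surfaces and stable vector bundles}, Proc. London Math. Soc.
\textbf{50} (1985), 1--26.

\bibitem[DW00]{dw00}
H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation
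for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13}
(2000), 467--479.

\bibitem[GKP21]{gkp21}
A.~Glazyrin, R.~Karasev, and A.~Polyanskii, \emph{Covering by planks and
avoiding zeros of polynomials}, arXiv:2112.05382.

\bibitem[GL91]{gl91}
W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with applications
to representations and sheaves}, J. Algebra \textbf{144} (1991), 273--343.

\bibitem[Gra50]{gra50}
L.~M. Graves, \emph{Some mapping theorems}, Duke Math. J. \textbf{17}
(1950), 111--114.

\bibitem[HKKP26]{hkkp26}
F.~Haiden, L.~Katzarkov, M.~Kontsevich, and P.~Pandit, \emph{Towards
categorical K\"ahler geometry}, arXiv:2609.00978.

\bibitem[Kac82]{kac82}
V.~G. Kac, \emph{Infinite root systems, representations of graphs and
invariant theory. II}, J. Algebra \textbf{78} (1982), 141--162.

\bibitem[Kin94]{kin94}
A.~D. King, \emph{Moduli of representations of finite-dimensional
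algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem[Kos84]{kos84}
H.~Kosaki, \emph{On the continuity of the map $\varphi\mapsto|\varphi|$
from the predual of a $W^*$-algebra}, J. Funct. Anal. \textbf{59} (1984),
123--131.

\bibitem[KP00]{kp00}
E.~Kirchberg and N.~C. Phillips, \emph{Embedding of exact $C^*$-algebras in
the Cuntz algebra $\mathcal O_2$}, J. Reine Angew. Math. \textbf{525}
(2000), 17--53.

\bibitem[KR05]{kr05}
S.~A. Kruglyak and A.~V. Roiter, \emph{Locally scalar representations of
graphs in the category of Hilbert spaces}, Funct. Anal. Prilozh.
\textbf{39} (2005), no.~2, 13--30.

\bibitem[KRS02]{krs02}
S.~A. Kruglyak, V.~I. Rabanovich, and Yu.~S. Samoilenko, \emph{On sums of
projections}, Funct. Anal. Prilozh. \textbf{36} (2002), no.~3, 20--35.

\bibitem[KS00]{ks00}
S.~Kruglyak and Yu.~Samoilenko, \emph{On the complexity of description of
representations of $*$-algebras generated by idempotents}, Proc. Amer.
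Math. Soc. \textbf{128} (2000), 1655--1664.

\bibitem[Ost05a]{ost05a}
V.~Ostrovskyi, \emph{On $*$-representations of a certain class of algebras
related to a graph}, arXiv:math/0506505.

\bibitem[Ost05b]{ost05b}
V.~Ostrovskyi, \emph{Special characters on star graphs and representations
of $*$-algebras}, arXiv:math/0509240.

\bibitem[Rab15]{rab15}
V.~I. Rabanovich, \emph{On decompositions of a scalar operator into a sum
of self-adjoint operators with finite spectrum}, Ukrainian Math. J.
\textbf{67} (2015).

\bibitem[Rei24]{rei24}
M.~Reineke, \emph{Expander representations of quivers}, arXiv:2411.15609.

\bibitem[Sch91]{sch91}
A.~Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc.
\textbf{43} (1991), 385--395.

\bibitem[Sch92]{sch92}
A.~Schofield, \emph{General representations of quivers}, Proc. London Math.
Soc. \textbf{65} (1992), 46--64.

\bibitem[Shu07]{shu07}
T.~Shulman, \emph{On universal $C^*$-algebras generated by $n$ projections
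with scalar sum}, arXiv:0707.3053.

\bibitem[VV07]{vv07}
S.~Vaes and R.~Vergnioux, \emph{The boundary of universal discrete quantum
groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007),
35--84.

\end{thebibliography}

\end{document}
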